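\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\sgon}{sgon}
\DeclareMathOperator{\dgon}{dgon}
\DeclareMathOperator{\sdgon}{sdgon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\up}{up}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{innerrule}{Rule}
\newenvironment{redrule}[1]{\renewcommand\theinnerrule{#1}\innerrule}{\endinnerrule}

\begin{document}
\title{\textbf{Recognizing Graphs of Bounded Gonality in Linear Time}}
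\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodewes, Bodlaender, Cornelissen and van der Wegen showed that multigraphs of gonality at most $2$ can be recognized in time $O(m+n\log n)$, for each of divisorial, stable and stable divisorial gonality. They asked whether linear time is possible and whether gonality is fixed parameter tractable. We answer both questions.

For \emph{every} fixed $k$, graphs of divisorial gonality at most $k$ and graphs of stable gonality at most $k$ can be recognized in time $O(n+m)$. Stable divisorial gonality behaves differently: the problem can be solved in linear time for $k\le2$, but it is NP-complete for every fixed $k\ge52$.
\end{abstract}

\section{Introduction}

\paragraph{Motivation} The gonality of an algebraic curve is the least degree of a non-constant map to the projective line. Its analogues for multigraphs give lower bounds for the gonality of curves \cite{Baker,CKK}, and they serve as structural parameters: some problems that are hard for treewidth become tractable for stable gonality \cite{BCW}. Graphs of bounded treewidth can be recognized in linear time \cite{Bod}. We determine for which notions of gonality the same is true.

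\paragraph{Three notions of gonality} The \emph{divisorial gonality} $\dgon(G)$ is the least number of chips that can be placed on $G$ so that chip firing can bring a chip to any prescribed vertex. The \emph{stable divisorial gonality} $\sdgon(G)$ is the minimum of this number over all refinements of $G$. The \emph{stable gonality} $\sgon(G)$ is the least degree of a finite harmonic morphism from a refinement of $G$ to a tree. Throughout, $G$ has $n$ vertices and $m$ edges.

\paragraph{Known results} Bodewes, Bodlaender, Cornelissen and van der Wegen \cite[Theorem 6.1]{BBCW} decide in time $O(m+n\log n)$ whether any of the three parameters is at most $2$, that is, whether $G$ is \emph{hyperelliptic}. Among their open questions are whether this can be done in linear time, and whether gonality is fixed parameter tractable.

When $k$ is part of the input, all three problems are NP-hard \cite{GSW}. One can decide $\dgon(G)\le k$ in time $n^k\,\mathrm{poly}(n,m)$ by testing all divisors \cite{Bruyn}. The problems $\sgon(G)\le k$ and $\sdgon(G)\le k$ are in NP \cite{GKW,BWZ}. Gijswijt, Smit and van der Wegen \cite{GSW} record as open whether divisorial gonality is in FPT or W[1]-hard, and whether stable gonality is even in XP. We know of no later progress on these questions.

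\paragraph{Our results} Our main theorem removes the logarithm and the restriction to $k=2$.

\begin{theoremintro}[=Theorem \ref{thm:alg}]\label{A}
Given a graph $G$ and an integer $k$, one can decide whether $\dgon(G)\le k$ in time $C(k)(n+m)$, where $C$ is a computable function, and whether $\sgon(G)\le k$ in time $2^{O(k^2)}(n+m)$.
\end{theoremintro}

For the third parameter no such theorem holds, unless $\mathrm P=\mathrm{NP}$.

\begin{theoremintro}[=Theorems \ref{thm:hard} and \ref{thm:two}]\label{B}
Deciding whether $\sdgon(G)\le k$ takes time $O(n+m)$ for $k\le2$, and is NP-complete for every fixed $k\ge52$.
\end{theoremintro}

In particular, hyperelliptic graphs in all three senses can be recognized in linear time. The application in \cite{BBCW} to involutions whose quotient is a tree becomes linear as well (Corollary \ref{cor:inv}). We do not settle $\sdgon(G)\le k$ for $3\le k\le51$, and our function $C$ is far too large for practical use.

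\paragraph{Methods} Divisorial gonality depends on the exact lengths of paths, so a subgraph with a small boundary cannot be summarized by one of finitely many states. We show that it can be summarized by a bounded number of \emph{integers}: it is equivalent to a graph that consists of boundedly many long paths with parallel edges. Presburger arithmetic then lets us update this summary in constant time. For stable gonality we write the degree of a morphism as a sum of local terms. For stable divisorial gonality the lengths are unknowns, and a constant number of chips can force them to solve \textsc{Subset Sum}.

Replacing a subgraph by a small equivalent one is the method of graph reduction and protrusion replacement \cite{ACPS,Meta}. Our ties are a variant of the constraints of \cite{BBCW}. Taking maxima of firing scripts is the tropical convexity of linear systems \cite{HMY}, and discarding edges that lie in no small minimal cut is in the spirit of \cite{MOR}. The way we complete a map to a harmonic morphism is taken from \cite{GKW}, and the use of many parallel edges to make vertices fire together is taken from \cite{GSW}.

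\section{Preliminaries}

Graphs are finite multigraphs, and $k\ge1$. The gonality of a disconnected graph, in any sense, is the sum over its components. Running times refer to a RAM with words of $O(\log(n+m))$ bits.

\subsection{Divisorial Gonality}

Loops play no role in chip firing and are deleted. We allow a graph to have \emph{ties}, which are unordered pairs of vertices. Tied vertices count as adjacent, also for connectivity, but a tie is not an edge. We write $\cl X$ for a vertex set $X$ together with its neighbors.

A \emph{divisor} is an integer combination of vertices. Its \emph{degree} is the sum of its coefficients, and it is \emph{effective} if $D\ge0$. A \emph{script} is a function $f\colon V\to\Z$ that takes equal values on tied vertices. If every vertex $w$ fires $f(w)$ times, then $v$ gains
\[\Delta f(v)=\sum_{vw\in E}\bigl(f(w)-f(v)\bigr)\]
chips. We write $D\sim D+\Delta f$. A divisor is \emph{winnable} if it is equivalent to an effective one, and $D$ \emph{reaches} $v$ if $D-v$ is winnable. For a graph without ties, $\dgon(G)$ is the least degree of an effective divisor that reaches every vertex.

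A script $f$ is \emph{$k$-bounded} if $\Delta f$ is a difference of two effective divisors of degree at most $k$. We use three standard facts.
\begin{itemize}
\item[(F1)] If $f(v)\ge g(v)$, then $\Delta\max(f,g)(v)\ge\Delta f(v)$. Hence, for any divisor $B$, the scripts with $B+\Delta f\ge0$ are closed under taking maxima and adding constants.
\item[(F2)] If $f$ is $k$-bounded and $c\in\Z$, then the sum of $f(v)-f(u)$ over the edges with $f(u)\le c<f(v)$ is at most $k$. (Sum $\Delta f$ over $\{f\le c\}$.) So at most $k$ edges cross any level, and $f$ changes by at most $k$ along an edge.
\item[(F3)] If $\Delta f\ge0$ on a connected set $X$, and the maximum of $f$ over $\cl X$ is attained in $X$, then $f$ is constant on $\cl X$.
\end{itemize}

\subsection{Stable Gonality and Stable Divisorial Gonality}

A \emph{refinement} of $G$ is obtained by repeatedly subdividing edges and adding leaves, and $\sdgon(G)$ is the minimum of $\dgon(G')$ over all refinements $G'$.

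Let $\phi\colon G'\to T$ be a graph homomorphism to a tree, with a positive integer \emph{index} on each edge of $G'$. For a vertex $x$ and an edge $e$ of $T$ at $\phi(x)$, the \emph{load} of $x$ towards $e$ is the sum of the indices of the edges at $x$ that are mapped to $e$. The map is \emph{harmonic} if all loads of $x$ have a common value $m_\phi(x)$, for every $x$. Its \emph{degree} is then the sum of $m_\phi$ over the preimage of any vertex, and also the sum of the indices over the preimage of any edge. For connected $G$, $\sgon(G)$ is the least degree of such a map from a refinement of $G$.

We have $\tw(G)\le\dgon(G)$ and $\tw(G)\le\sgon(G)$ by \cite{DG}.

\subsection{Pieces and Models}

Fix $k$. A \emph{piece} $H$ is a graph with ties, with $t\ge0$ labelled vertices called \emph{terminals}, and with a set of vertices called \emph{targets}. If $O$ is a piece with the same labels, then $H\oplus O$ is obtained by identifying corresponding terminals. Its targets are those of $H$ and those of $O$.

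A \emph{solution} of $H\oplus O$ consists of an effective divisor $D$ of degree at most $k$ and, for each target $v$, a script $f_v$ with $D-v+\Delta f_v\ge0$. Two pieces are \emph{equivalent}, $H\equiv H'$, if for every $O$ the graph $H\oplus O$ has a solution exactly when $H'\oplus O$ has one. A reduction rule is \emph{safe} if it produces an equivalent piece.

A script of $H$ that vanishes on the terminals extends by zero to every $H\oplus O$. We write $D\approx D'$ if $D'-D=\Delta f$ for such a script.

A \emph{model} of a piece consists of a set of \emph{nodes}, which includes all terminals, targets and ends of ties, and a partition of the edges into \emph{links}. A link of \emph{length} $\ell\ge1$ and \emph{multiplicity} $\mu\in\{1,\dots,k\}$ is a path of $\ell$ steps between two distinct nodes, each step consisting of $\mu$ parallel edges. Every vertex that is not a node is interior to exactly one link, and is incident with nothing else. The \emph{size} of a model is its number of nodes and links. Its \emph{shape} is what remains when the lengths are forgotten. There are finitely many shapes of each size.

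\section{Reduction Rules for Divisorial Gonality}\label{sec:dgon}

In this section we prove the following theorem. All constants in the proof are computable.

\begin{theorem}\label{thm:compress}
There is a computable function $h(k,t)$ such that every piece with $t$ terminals and $e$ edges is equivalent to a piece that has a model of size at most $h(k,t)$ and total length at most $k(6k+1)e$.
\end{theorem}

The rules below are used only to prove that this small piece exists. The algorithm will find one by other means.

\subsection*{Corridors and Strips}

\begin{definition}
A \emph{corridor} in $H$ is a sequence $W_1,\dots,W_N$ of disjoint, non-empty, connected sets of non-terminal vertices, called \emph{slabs}, such that consecutive slabs are adjacent, no tie joins two slabs, and $\cl{W_i}\subseteq W_{i-1}\cup W_i\cup W_{i+1}$ for $1<i<N$. A \emph{run} is a union of consecutive slabs.
\end{definition}

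Let $\eta=\sum(v-u)$, summed over the edges $uv$ with $u\in W_i$ and $v\in W_{i+1}$. Firing slabs shows that $\eta$ does not depend on $i$ up to $\approx$.

A \emph{band} is a set $W$ of non-terminal vertices, with a function $\varphi\colon\cl W\to\Z$ that respects ties and with integers $\alpha<\beta$, such that $\Delta\varphi=0$ on $W$ and $W=\{v\in\cl W:\alpha<\varphi(v)\le\beta\}$. We call $\varphi(v)$ the \emph{level} of $v$, and $\beta-\alpha$ the \emph{height} of the band. For $\alpha\le\tau\le\beta$, sum $\varphi(v)-\varphi(u)$ over the edges that meet $W$ and satisfy $\varphi(u)\le\tau<\varphi(v)$. Since $\Delta\varphi=0$ on $W$, this sum does not depend on $\tau$. We call it the \emph{flux} $\kappa$. Along an edge meeting $W$, the level changes by at most $\kappa$.

\begin{definition}
A \emph{strip} is a band of flux $1\le\kappa\le k$, with levels $\alpha=\tau_0<\dots<\tau_N=\beta$, such that each set $W_i=\{v\in W:\tau_{i-1}<\varphi(v)\le\tau_i\}$ is connected, has height $\tau_i-\tau_{i-1}\ge10k$, and the differences of $\varphi$ on $W_i$ have greatest common divisor $1$.
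\end{definition}

The sets $W_i$ form a corridor. Merging consecutive slabs of a strip gives a strip again. For $\tau_0+k\le\tau\le\tau_N-k$, the \emph{packet} at level $\tau$ is the effective divisor of degree $\kappa$
\begin{equation}\label{eq:packet}
F_\tau=\sum_{\varphi(u)\le\tau<\varphi(v)}\bigl((\varphi(v)-\tau)\,u+(\tau-\varphi(u))\,v\bigr),
\end{equation}
where the sum is over edges $uv$ meeting $W$. It is supported on levels at distance less than $k$ from $\tau$. Using $\Delta\varphi=0$, one checks that $F_\tau=\Delta\max(\varphi,\tau)$ on $W$, and that \eqref{eq:packet} also holds with the range of summation $\varphi(u)<\tau\le\varphi(v)$. Consequently $F_{\tau+1}-F_\tau\approx\eta$. So a sum of $w$ packets whose levels add up to $\sigma$ is $\approx$-equivalent to
\[[w,\sigma]:=wF_\tau+(\sigma-w\tau)\eta\]
for any $\tau$.

A corridor is \emph{$b$-blocked} if, for every $O$, every $k$-bounded script on $H\oplus O$ is constant on $\cl{W_i}$ for all but at most $b$ indices $i$. For a blocked corridor we put $\varphi=0$, $\tau_i=0$ and $F_\tau=0$. In a strip or a blocked corridor, a \emph{line} is a function $\lambda\varphi+c$ with $\lambda,c\in\Z$. A script is \emph{calm} on $W_i$ if it agrees with a line on $\cl{W_i}$.

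\begin{definition}
Let $H$ have no targets, and let $Y$ be a run in a strip or a blocked corridor that contains neither the first nor the last slab. We call $Y$ \emph{quiet} if every $H\oplus O$ that has a solution has one in which $D$ vanishes on $Y$, and each $f_v$ is a maximum of two lines on $Y$ and the two slabs next to it.
\end{definition}

\subsection*{The Reduction Rules}

\begin{redrule}{$\bm T$}
Let $v$ be a target of $H$. Suppose that, on every $H\oplus O$, every effective divisor of degree at most $k$ that reaches the other targets of $H$ also reaches $v$. Remove $v$ from the set of targets.
\end{redrule}

The other rules apply to a piece without targets, given by a model.

\begin{redrule}{$\bm C$}
Delete the components without terminals. Replace the ties by their transitive closure, and delete every non-terminal node that is not an end of a link.
\end{redrule}

\begin{redrule}{$\bm L$}
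Suppose that every $H\oplus O$ that has a solution has one whose scripts are all constant on a given link. Replace this link by a tie between its ends.
\end{redrule}

\begin{redrule}{$\bm W$}
Let $Y$ be a quiet run in a strip, consisting of the levels in $(\alpha,\beta]$. Delete $Y$ and insert the following \emph{wire}.
\begin{itemize}
\item For each edge $uv$ meeting $Y$ with $\varphi(u)\le\alpha<\varphi(v)$, put $s=\varphi(v)-\varphi(u)$. Add a \emph{lane}: a link of multiplicity $s$ that starts at $u$ and has one new vertex $z_{uv,\tau}$ for each level $\varphi(u)<\tau\le\alpha+1$.
\item Symmetrically, for each edge $uv$ meeting $Y$ with $\varphi(u)\le\beta<\varphi(v)$, add a lane that ends at $v$ and has new vertices $z_{uv,\tau}$ for $\beta\le\tau<\varphi(v)$.
\item Add a link of multiplicity $\kappa$ with new vertices $y_{\alpha+2},\dots,y_{\beta-1}$.
\item Tie together the vertices $z_{uv,\alpha+1}$, and join each of them to $y_{\alpha+2}$ by as many parallel edges as the multiplicity of its lane. Do the same for the vertices $z_{uv,\beta}$ and $y_{\beta-1}$.
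\end{itemize}
The outer ends of the lanes become nodes. The parts of old links that survive remain links.
\end{redrule}

\subsection*{Safeness}

\begin{lemma}
Rules $\bm T$, $\bm C$ and $\bm L$ are safe.
\end{lemma}
\begin{proof}
For Rule $\bm T$ this is the hypothesis of the rule. Chips on the vertices deleted by Rules $\bm C$ and $\bm L$ can be discarded, because they are never brought to a target or to a remaining vertex. Conversely, a solution for the reduced piece gives one for the original piece, by extending the scripts so that they are constant along the deleted edges and ties.
\end{proof}

\begin{lemma}
Rule $\bm W$ is safe.
\end{lemma}
\begin{proof}
Let $H'$ be the new piece, and extend $\varphi$ to the new vertices by their levels. Then $\Delta\varphi=0$ at the new vertices and at the outer ends of the lanes.

Suppose that $H\oplus O$ has a solution, and choose one as in the definition of a quiet run. Extend each $f_v$ to the wire by the same maximum of two lines. By (F1), $\Delta f_v\ge0$ at the new vertices and at the outer ends of the lanes. None of these is a target, and nothing changes elsewhere. So $H'\oplus O$ has a solution.

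For the converse, let $\mu(z)$ be the multiplicity of the lane of $z$, let $\mu(y_\tau)=\kappa$, and let $\mu(x)=1$ for old vertices $x$. Consider the divisors on $H'\oplus O$ whose coefficient at every vertex $x$ is divisible by $\mu(x)$. Map them additively to divisors on $H\oplus O$ by $\pi(x)=x$ for old vertices, and
\[\pi(s\,z_{uv,\tau})=(\varphi(v)-\tau)u+(\tau-\varphi(u))v,\qquad \pi(\kappa\,y_\tau)=F_\tau.\]
This map preserves degree and effectivity.

A script $f'$ on $H'\oplus O$ is constant on the new vertices of each level $\tau\in(\alpha,\beta]$. Let $f$ take this value on the vertices of $Y$ of level $\tau$, and let $f=f'$ on the old vertices. Then $f$ is a script on $H\oplus O$. We claim that $\mu(x)$ divides $\Delta f'(x)$ for all $x$, and that
\[\pi(\Delta f')=\Delta f.\]
By linearity it suffices to check this for three kinds of indicator functions $f'$.
\begin{itemize}
\item An old vertex. The first step of a lane at $u$ contributes $s(z-u)$ to $\Delta f'$. This is mapped to $v-u$, the contribution of the edge $uv$ to $\Delta f$. The upper lanes are symmetric.
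\item A lane vertex whose level is not in $(\alpha,\beta]$. Here $f=0$, and $\pi(\Delta f')=0$ because $\pi(s\,z_{uv,\tau})$ is affine in $\tau$.
\item All new vertices of one level $\tau\in(\alpha,\beta]$. By the two forms of \eqref{eq:packet}, both sides equal $F_{\tau-1}-2F_\tau+F_{\tau+1}$.
\end{itemize}
Now take a solution $D',(f'_v)$ of $H'\oplus O$, and round each coefficient $D'(x)$ down to a multiple of $\mu(x)$. By the divisibility, we still have a solution. Applying $\pi$ gives a solution of $H\oplus O$.
\end{proof}

\subsection*{Completeness}

We show that some rule applies as long as a piece has many targets or many links. The first four lemmas describe how strips arise and how chips move through them.

\begin{lemma}\label{lem:extract}
For all $t,N$ there is an $M$ with the following property. Let $X$ be a set of vertices of $H$ that lie in one component of $H\oplus O$. If a $k$-bounded script $f$ on $H\oplus O$ takes at least $M$ values on $X$, then $H$ has a strip with $N$ slabs, each of which meets $X$.
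\end{lemma}
\begin{proof}
We work in the component that contains $X$. On the terminals and on $\supp\Delta f$, the script $f$ takes at most $t+2k$ values. An interval between these values gives a band with $\varphi=f$, on which $f$ takes many values on $X$. Its flux is at most $k$ by (F2). Every non-empty band inside it has positive flux, since some edge leaves it.

We use induction on the flux. Divide the interval into $N$ intervals, each containing many values of $\varphi$ on $X$, and in particular at least $10k$. If the resulting sets $W_i$ form a strip, we are done; being connected and free of terminals, they lie in $H$.

If some $W_i$ is disconnected, then it has at most $k$ components, each of which is a band of smaller flux. One of them still has many values on $X$. If $\varphi\equiv c\pmod d$ on $W_i$ for some $d>1$, shorten its interval by $k$ at both ends and replace $\varphi$ by $(\varphi-c)/d$. This also gives a band of smaller flux, and it loses at most $2k$ values.
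\end{proof}

\begin{lemma}\label{lem:calm}
There is a $b_0=b_0(k)$ such that, for every strip in $H$, every $2k$-bounded script $f$ on $H\oplus O$ is calm on all but at most $b_0$ slabs.
\end{lemma}
\begin{proof}
At most $4k$ slabs meet $\supp\Delta f$, so it suffices to consider a run on which $\Delta f=0$. Regard the edges and ties that meet the run as segments, and extend $\varphi$ and $f$ linearly. For real $\tau$ in the range of the run, let $\Phi(\tau)$ be the maximum of $f$ over the points of level $\tau$.

For every real $\lambda$, the maximum principle shows that the maximum of $f-\lambda\varphi$ between two levels is attained on one of these two levels. Hence $\Phi$ is convex. It is piecewise linear, and its slopes are fractions $p/q$ with $|p|\le2k$ and $1\le q\le k$. So it has at most $5k^2$ breakpoints.

Suppose that $W_{i-1},W_i,W_{i+1}$ belong to the run and that $\Phi$ is affine on their levels. This holds for all but $O(k^2)$ slabs $W_i$ of the run. The function $g=f-\Phi\circ\varphi$ satisfies $\Delta g=0$ on $W_i$ and $g\le0$ on $\cl{W_i}$. It vanishes at a point on the middle level of $W_i$, and hence at a vertex of $W_i$. By (F3), which also holds for real functions, $g=0$ on $\cl{W_i}$. The slope of $\Phi$ there is an integer, because the differences of $\varphi$ on $W_i$ have greatest common divisor $1$.
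\end{proof}

\begin{lemma}\label{lem:split}
In a strip or a blocked corridor, let $f$ be calm on $W_i$ and $W_j$, where $1<i<j<N$, and put $U=W_i\cup\dots\cup W_j$. Let $E$ be an effective divisor on $U$ such that $A=E+(\Delta f)|_U$ is effective and $\deg A\ge\deg E$.
\begin{itemize}
\item[\textup{(a)}] We have $A\approx E+s\eta+P$, where $s\in\Z$ and $P$ is a sum of packets with levels in $[\tau_{i-1},\tau_j]$. Moreover, for every $s'$ between $0$ and $s$, the divisor $E+s'\eta$ is $\approx$-equivalent to an effective divisor on $U$.
\item[\textup{(b)}] If $E=0$, then we can take $s=0$. Replacing $f$ on $U$ by the maximum of its two lines gives a script $f^*$ with $\Delta f^*\ge0$ on $U$ and $\Delta f^*\ge\Delta f$ outside $U$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\alpha=\tau_{i-1}$ and $\beta=\tau_j$. After subtracting a line, we may assume that $f=0$ on $\cl{W_i}$ and $f=w\varphi-\sigma$ on $\cl{W_j}$, with $w=0$ in the blocked case. Let $\chi$ be the indicator function of the slabs after $W_i$. The function $w\max(\varphi-\tau_i,0)-(\sigma-w\tau_i)\chi$ agrees with $f$ at both ends of every edge that leaves $U$. Therefore
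\begin{equation}\label{eq:class}
(\Delta f)|_U\approx[w,\sigma].
\end{equation}
Comparing degrees gives $w\ge0$.

If $w\alpha\le\sigma\le w\beta$, then $[w,\sigma]$ is equivalent to a sum of $w$ packets with levels in $[\alpha,\beta]$, and we take $s=0$.

Suppose that $s:=\sigma-w\beta>0$. Then $[w,\sigma]\approx s\eta+wF_\beta$. For $0\le s'\le s$, define $u=\max(f,-s')$ on $U$, $u=0$ on $W_{i-1}$, and $u=-s'$ on $W_{j+1}$. Then $u=0$ on $W_i$ and $u=-s'$ on $W_j$. We have $E+\Delta u\ge0$ on $W_j$, where $u$ is minimal, and on the rest of $U$ by (F1). As in \eqref{eq:class}, $(\Delta u)|_U\approx s'\eta$. This proves (a) in this case. If $E=0$, then (F3) shows that $u$ is constant, which is impossible for $s'=s$. The case $\sigma<w\alpha$ is symmetric, with $s<0$.

So $E=0$ implies $w\alpha\le\sigma\le w\beta$. Then $f^*=\max(0,w\varphi-\sigma)$ on all of $\cl U$, and $f^*\ge f$ on $W_i\cup W_j$. This gives (b).
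\end{proof}

\begin{lemma}\label{lem:gap}
Suppose that a strip has $b_0+2$ slabs, each of height at least $4s$, where $s\ge1$. Let $A$ be a divisor of degree at most $k$ on $H\oplus O$. If $A$ and $A-s\eta$ are winnable, then so is $A-s'\eta$ for all $0\le s'\le s$.
\end{lemma}
\begin{proof}
We may assume that $A\ge0$. Choose an effective $A'\sim A-s\eta$. For a slab $J$ with middle level $\tau$ (rounded down), put $\rho_J=\min(\max(\varphi-\tau,0),s)$, so that $\Delta\rho_J=F_\tau-F_{\tau+s}$ on the strip. There is a script $g_J$ with
\[A+F_\tau+\Delta g_J=A'+F_{\tau+s},\]
and it is $2k$-bounded. Fix a slab $J_0$. By Lemma \ref{lem:calm}, $g_{J_0}$ is calm on some slab $J\ne J_0$. For this slab we can take $g_J=g_{J_0}+(\rho_{J_0}-\rho_J)$, where the last term is extended by zero. Hence $g_J=\lambda\varphi+c-\rho_J$ on $J$.

By (F1), $B_\gamma=A+F_\tau+\Delta\max(g_J,\gamma)$ is effective for every constant $\gamma$. The levels $\tau-s$ and $\tau+s$ are at distance at least $2k$ from the ends of $J$. So on the supports of the packets $F_\tau,\dots,F_{\tau+s}$ we can compute $B_\gamma$ from the formula for $g_J$ on $J$.

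If $\lambda=0$, take $\gamma=c-s'$. Then $B_\gamma\ge F_{\tau+s'}$, so $A+F_\tau-F_{\tau+s'}\sim A-s'\eta$ is winnable.

If $\lambda\ne0$, then $g_J$ is a monotone function of the level on $J$. Let $\tau^*=\tau+s$ if $\lambda>0$ and $\tau^*=\tau$ if $\lambda<0$, and let $\gamma$ be the value of this function at $\tau^*$. Then $B_\gamma\ge F_\tau+|\lambda|F_{\tau^*}$. So $A-F_{\tau^*}$ is winnable, and therefore so is $A-F_{\tau^*}+F_{\tau^*-s'}\sim A-s'\eta$.
\end{proof}

We can now bound the number of targets.

\begin{lemma}\label{lem:targets}
There is a $c(k,t)$ such that Rule $\bm T$ applies to every piece $H$ with $t$ terminals and more than $c(k,t)$ targets for which some $H\oplus O_0$ has a solution.
\end{lemma}
\begin{proof}
Let $D_0,(f_x)$ be a solution of $H\oplus O_0$. At most $k$ components contain targets, so some component $G_0$ contains a large set $X$ of non-terminal targets of $H$. We distinguish two cases, using the constant $M$ of Lemma \ref{lem:extract} for a sufficiently large $N$.

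\medskip\noindent\emph{Case 1: some $f_x$ takes at least $M$ values on $X$.}
Then $H$ has a long strip with a target in every slab. Divide it into $b_0+2$ runs with equally many slabs, and choose the run of least height. Divide this run into $4k$ runs in the same way, and call the one of least height the \emph{window}. Applied to the strip whose slabs are the $b_0+2$ runs, Lemma \ref{lem:gap} covers every $s$ up to $k$ times the height of the window.

In the window, avoiding its first and last slab, choose $(k+1)(2k+3)$ disjoint runs of $2b_0+3$ slabs each. Call them \emph{zones}, and choose a target in the central slab of each. For such a target $v$, let $w(v)$ be the least $w\le k$ for which there is a sum $P$ of $w$ packets, with levels in the closed interval spanned by the zone, such that $P-v$ is $\approx$-equivalent to an effective divisor. Put $w(v)=\infty$ if there is none. This number does not depend on $O$.

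Let $D\ge0$ be a divisor of degree at most $k$ on some $H\oplus O$ that reaches $v$ and vanishes on the zone of $v$. A script $f$ with $D-v+\Delta f\ge0$ is calm on a slab of the zone on each side of $v$. Lemma \ref{lem:split} with $E=0$ gives $v\le(\Delta f)|_U\approx P$, and $D-P$ is winnable. Thus $w(v)\le k$, and there is a sum $P'$ of exactly $w(v)$ packets from the zone such that $D-P'$ is winnable.

Choose $2k+3$ of our targets with the same value $w$, and let $v$ be the middle one. Suppose that $D$ reaches the others. On each side of $v$, one of their $k+1$ zones has no chips. So $w\le k$, and $D-[w,\sigma']$ and $D-[w,\sigma'']$ are winnable, where the packets come from a zone below $v$ and a zone above $v$, respectively. By the definition of $w(v)$, some $[w,\sigma]$ with $\sigma'\le\sigma\le\sigma''$ reaches $v$. The difference $\sigma''-\sigma'$ is at most $k$ times the height of the window. By Lemma \ref{lem:gap}, $D-[w,\sigma]$ is winnable. Hence $D$ reaches $v$, and Rule $\bm T$ applies.

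\medskip\noindent\emph{Case 2: every $f_x$ takes fewer than $M$ values on $X$.}
Order $X$. Color each triple $x<y<z$ by whether $f_x(y)=f_x(z)$ and whether $f_z(x)=f_z(y)$. Ramsey's theorem gives a large homogeneous set $X'$. As $|X'|>M$, both answers are yes on $X'$. So for $x\in X'$, the script $f_x$ is constant on the elements of $X'$ before $x$, and constant on those after $x$. Normalize $f_x$ so that its maximum on $X'$ is $0$.

By (F1) and (F2) there is a largest script $\psi$ on $G_0$ with $D_0+\Delta\psi\ge0$ and $\psi\le0$ on $X'$. It satisfies $\psi\ge0$ and $\psi\ge f_x$ for all $x\in X'$. Put $D_1=D_0+\Delta\psi$. If $f_y(u)=\psi(u)$ and $D_1(u)=0$, then
\[0\le(D_0+\Delta f_y)(u)=\Delta(f_y-\psi)(u)\le0.\]
It follows that $f_y=\psi$ at all neighbors of $u$, and that $u\ne y$.

Suppose that three elements $x<y<z$ of $X'$ lie in one component of $G_0-\supp D_1$. At one of them $f_y=0=\psi$. Then $f_y=\psi$ on the whole component, including $y$, which is a contradiction. So many components of $G_0-\supp D_1$ meet $X'$. Among them we find many that contain no terminal, and hence lie in $H$, and that have the same non-empty set $Q$ of outside neighbors, with $|Q|\le k$. Since there are more than $k$ of them, (F2) shows that every $k$-bounded script on any $H\oplus O$ is constant on $Q$.

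Choose a target $x$ in each such component $K$. The \emph{type} of $K$ is the set of effective divisors $B$ on $Q$, of degree at most $k$, such that $B-x+\Delta g\ge0$ for some script $g$ supported on $K$. The number of types is bounded, so we can choose $k+2$ components of the same type.

Let $D$ reach the chosen targets of $k+1$ of them. One of these components $K$ has no chips. Take $f$ with $D-x+\Delta f\ge0$ and $f=0$ on $Q$, and put $g=f\cdot1_K$. By (F3), $g\le0$, so $B=-(\Delta g)|_Q$ is effective. We have $D+\Delta(f-g)\ge B$, and $B$ belongs to the common type. Hence $D$ also reaches the chosen target of the last component, and Rule $\bm T$ applies.
\end{proof}

The next lemma shows that chips are never needed in all parts of a long corridor.

\begin{lemma}\label{lem:quiet}
For all $b\ge b_0$ and $N_0$ there is an $N$ such that, in a piece without targets, every strip and every $b$-blocked corridor with $N$ slabs has a quiet run of $N_0$ slabs.
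\end{lemma}
\begin{proof}
Choose $k+1$ disjoint runs that avoid the first and last slab, each with $N_0+2(k+2)(b+1)$ slabs. For such a run $Z$ and $1\le d\le k$, let $r_Z(d)$ be the supremum of the numbers $r$ for which there is a divisor $E$ of degree $d$ such that each of $E,E+\eta,\dots,E+r\eta$ is $\approx$-equivalent to an effective divisor on $Z$. For each $d$, mark one run that maximizes $r_Z(d)$. Let $Z$ be an unmarked run, and let $Y$ consist of its central $N_0$ slabs. We show that $Y$ is quiet.

For $0\le i\le k+1$, let $Z_i$ be $Y$ extended by $(i+1)(b+1)$ slabs on each side, so that $Z_{k+1}=Z$. Let $D$ be the divisor of a solution of $H\oplus O$, and let $d_i$ be the least number of chips on $Z_i$ among the effective divisors equivalent to $D$. Since $0\le d_0\le\dots\le d_{k+1}\le k$, we have $d_i=d_{i+1}$ for some $i$. Replace $D$ by an equivalent effective divisor with $d_{i+1}$ chips on $Z_{i+1}$. All these chips lie on $Z_i$. Put $E=D|_{Z_i}$.

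For each target $v$, the script $f_v$ is calm on a slab in each of the two parts of $Z_{i+1}\setminus Z_i$. Let $U$ be the run spanned by these two slabs. Then $A=(D+\Delta f_v)|_U$ has degree at least $d_i=\deg E$. Lemma \ref{lem:split}(a) gives $A\approx E+s_v\eta+P$ with $P\ge0$. Since $v\notin U$, the divisor $D-A-v$ is winnable, and therefore
\begin{equation}\label{eq:rest}
D-E-s_v\eta-v\quad\text{is winnable.}
\end{equation}

Suppose that $E\ne0$, and let $I$ be the smallest integer interval that contains $0$ and all $s_v$. By Lemma \ref{lem:split}(a), $r_Z(\deg E)\ge|I|-1$. So the run marked for $\deg E$ carries an effective divisor $E^*$ of degree $\deg E$ such that $E^*+s\eta$ is winnable for all $s\in I$. By \eqref{eq:rest}, $D-E+E^*$ reaches all targets.

In either case we obtain a solution without chips on $Z_0$. Each of its scripts is calm on a slab in each of the two parts of $Z_0\setminus Y$. Lemma \ref{lem:split}(b) puts it in the required form.
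\end{proof}

\begin{lemma}\label{lem:links}
There is a $c'(k,t)$ with the following property. Suppose that $H$ has $t$ terminals and no targets, that its model is left unchanged by Rule $\bm C$, and that the model has more than $c'(k,t)$ links. Then Rule $\bm L$ or Rule $\bm W$ can be applied so that the number of links decreases.
\end{lemma}
\begin{proof}
A \emph{small cut} is a partition of the nodes of a component into two connected sides that both contain a terminal, such that no tie and at most $k$ links join the two sides. We identify it with this set of links.

\medskip\noindent\emph{Case 1: some link lies in no small cut.}
Take a solution of $H\oplus O$. Let $\psi$ be the largest script that vanishes on $O$ and satisfies $D+\Delta\psi\ge0$; it exists by (F1) and (F2), since every component of $H$ contains a terminal. Replace $D$ by $D+\Delta\psi$. For each target $v$, let $f=f_v$ be the largest script with $D-v+\Delta f\ge0$ that has its given values on $O$.

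Every component $K$ of $\{f>c\}\cap V(H)$ contains a terminal. Otherwise $(f-c)1_K$ could be added to $\psi$, by (F1). Every component of $\{f\le c\}\cap V(H)$ contains a terminal too, since otherwise we could raise $f$ to $c+1$ on it.

Now let $xy$ be an edge of $H$ with $f(x)>c\ge f(y)$. Let $K$ be the component of $\{f>c\}\cap V(H)$ that contains $x$, and let $K'$ be the component of $H-K$ that contains $y$. Then $K'$ and its complement in their component of $H$ are connected, and both contain a terminal. By (F2), they are joined by at most $k$ edges and by no tie. This gives a small cut that contains the link of $xy$. So all $f_v$ are constant on the link that lies in no small cut, and Rule $\bm L$ applies.

\medskip
Let $N$ be given by Lemma \ref{lem:quiet} for $b=b_0$ and $N_0=12k+4$, and let $M$ be given by Lemma \ref{lem:extract} for this $N$.

\medskip\noindent\emph{Case 2: some $k$-bounded script on some $H\oplus O$ takes at least $M$ values on the nodes of a component of $H$.}
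Then there is a strip with a node in each slab, and it has a quiet run $Y$ of $12k+4$ slabs. Every node of $Y$ is an end of a link, so $Y$ meets at least $6k+2$ links. Rule $\bm W$ replaces them by at most $2k$ surviving parts, $2k$ lanes, $2k$ links of length one, and one link of multiplicity $\kappa$. So the number of links decreases.

\medskip\noindent\emph{Case 3: neither of the previous cases holds.}
Every $k$-bounded script takes fewer than $tM$ values on the nodes of $H$. If it is not constant on a link, then that link has an edge that crosses the level just above or just below one of these values. By (F2), this happens for at most $2tMk$ links.

Suppose that we have an arbitrarily long corridor in the graph of nodes and links. Add the interior vertices of each link to a slab that contains one of its ends, if there is one. This gives a corridor in $H$, which is $4tMk$-blocked. By Lemma \ref{lem:quiet} it has a quiet run of two slabs. This run contains an entire link, and Rule $\bm L$ applies to that link. It remains to construct the corridor.

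Since every link lies in a small cut, there are many small cuts that separate the same two terminals $x$ and $x'$. Regard each of them as a set of links directed away from the side of $x$. By the sunflower lemma \cite{ER}, a large number $R$ of them have a common core and pairwise disjoint petals. The petals are non-empty, because no small cut contains another one.

For a node $y$ in the component of $x$, let $a(y)$ be the number of these $R$ cuts that have $y$ on the side of $x$. A link of the core joins the values $R$ and $0$. Along any other link $a$ changes by at most one, and along a tie it is constant. Let $\Gamma_i$ be the set of links between the values $i$ and $i+1$. Since $\sum_i|\Gamma_i|\le kR$, at least half of the indices $0\le i<R$ satisfy $|\Gamma_i|\le2k$. We use only these indices.

For $i<j$, call a component of the graph induced on $\{i<a\le j\}$ \emph{traversing} if it is incident with links of both $\Gamma_i$ and $\Gamma_j$. There are at most $2k$ of these. There is at least one, because some path from $x$ to $x'$ avoids the core. By Ramsey's theorem there is a long sequence $i_0<\dots<i_{N'}$ for which all pairs have the same number of traversing components. Passing to a part of it, we may assume that $\{i_0<a\le i_{N'}\}$ contains no terminal.

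Let $K$ be a traversing component of this set. Every such component contains a traversing component of each block $\{i_{l-1}<a\le i_l\}$. As the numbers agree, $K$ contains exactly one, say $K_l$. Any other component of a block is incident with only one of the sets $\Gamma_{i_l}$. Hence each component of $K-\bigcup_lK_l$ is incident with only one $\Gamma_{i_l}$, and within $K$ it is adjacent only to $K_l$ or $K_{l+1}$. Add it to one of these to which it is adjacent. The enlarged sets $K_1,\dots,K_{N'}$ form a corridor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compress}]
If no $H\oplus O$ has a solution, then $H$ is equivalent to the piece that consists of its terminals and $k+1$ isolated targets. Otherwise we apply Rule $\bm T$ until at most $c(k,t)$ targets remain, using Lemma \ref{lem:targets}.

We then regard the remaining targets as extra terminals of a piece without targets. Equivalence in this sense implies equivalence in the original sense, because $O$ can declare the extra terminals to be targets. Start from the model in which every edge is a link. Apply Rule $\bm C$ and Lemma \ref{lem:links} alternately, until the number of links is bounded. After a last application of Rule $\bm C$, the number of nodes is bounded too.

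To bound the lengths, let the \emph{resistance} of a model be $\sum\ell/\mu$, summed over its links. It starts at $e$, and only Rule $\bm W$ can increase it. That rule adds resistance at most $4k+(\beta-\alpha)/\kappa$. The deleted run $Y$ contains a path along which $\varphi$ increases by at least $\beta-\alpha-2k$. A step of multiplicity $\mu$ changes $\varphi$ by at most $\kappa/\mu$, so this path has resistance at least $(\beta-\alpha-2k)/\kappa$. The net increase is therefore at most $6k$. The rule is applied at most $e$ times and all multiplicities are at most $k$, so the total length is at most $k(6k+1)e$.
\end{proof}

\section{Layouts for Stable Gonality}\label{sec:sgon}

In this section graphs have no ties. We subdivide every loop once, which does not change the stable gonality, because a loop cannot be mapped to a tree without being subdivided.

\subsection*{A Local Formula for the Degree}

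\begin{definition}
A \emph{layout} of $G$ consists of a subdivision $G'$ of $G$, a homomorphism $\phi$ from $G'$ to a rooted tree $T$, positive indices on the edges of $G'$, and a \emph{weight} $M(x)\in\{1,\dots,k\}$ for each vertex $x$ of $G'$, such that every load of $x$ is at most $M(x)$. Let $\up(x)$ be the load of $x$ towards the root, or $0$ if $\phi(x)$ is the root. The \emph{cost} of $x$ is $M(x)-\up(x)\ge0$, and the cost of the layout is the sum of these costs. The layout is \emph{light} if the total weight above each vertex of $T$ is at most $k$.
\end{definition}

\begin{lemma}\label{lem:layout}
Let $G$ be connected, with at least one edge. If $G$ has a layout of cost at most $k$, then $\sgon(G)\le k$. If $\sgon(G)\le k$, then $G$ has a light layout of cost at most $k$.
\end{lemma}
\begin{proof}
Given a layout, attach a new edge $e_0$ to the root of $T$. Suppose that a vertex $x$ of $G'$ has load $s<M(x)$ towards an edge $e$. Attach to $x$ a copy of the branch of $T$ that starts with $e$, with all indices equal to $M(x)-s$. Doing this for all $x$ and $e$ gives a harmonic morphism from a refinement of $G$. The edges above $e_0$ have total index $\sum_x(M(x)-\up(x))$.

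Conversely, take a harmonic morphism $\phi$ of degree at most $k$ from a refinement, and root $T$ anywhere. The refinement consists of a subdivision $G'$ with trees attached. Restrict $\phi$ to $G'$ and put $M=m_\phi$. This is a light layout.

If $\phi(x)$ is the root, the cost of $x$ is $m_\phi(x)$. Otherwise it is the total index of the edges that lead from $x$ into an attached tree and point towards the root. Consider such an edge, of index $r$, and follow all edges towards the root from its other end. We stay in the attached tree. By harmonicity, the sum of $m_\phi$ over the vertices we are at is at least $r$ at every stage, and so also when we arrive above the root. The attached trees are disjoint. Hence the cost of the layout is at most the sum of $m_\phi$ above the root, which is $\deg\phi$.
\end{proof}

\subsection*{Records}

Consider a layout of a graph with at most $t=2k+2$ terminals. Its \emph{skeleton} is the subtree of $T$ spanned by the root and the images of the terminals, with all other vertices of degree two suppressed. A \emph{record} consists of
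\begin{itemize}
\item a skeleton $R$, that is, a rooted tree of this form with the positions of the terminals;
\item a weight $M(x)\ge1$ for each terminal $x$, with total weight at most $k$ at each vertex of $R$;
\item a number $0\le s(x,e)\le M(x)$ for each terminal $x$ and each edge $e$ of $R$ at its position;
\item a number $0\le c\le k$.
\end{itemize}
A layout \emph{fits} the record if it has this skeleton and these weights on the terminals, the non-terminal vertices have total cost at most $c$, and the load of $x$ towards $e$ is at most $s(x,e)$, with equality if $e$ points towards the root.

The tree $R$ has at most $2t+1$ vertices. For each end of an edge of $R$, there are at most $\prod(M(x)+1)\le2^k$ choices for the numbers $s(x,e)$. So there are $2^{O(k^2)}$ records.

A \emph{table} for a graph with terminals is a set of records such that every record in the set is fitted by a layout, and every record that is fitted by a light layout is in the set.

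\begin{lemma}\label{lem:table}
In time $2^{O(k^2)}$ one can compute a table for the result of each of the following operations from tables for its arguments:
\begin{itemize}
\item[\textup{(i)}] turning a terminal into a non-terminal vertex;
\item[\textup{(ii)}] adding an isolated terminal;
\item[\textup{(iii)}] gluing two graphs with the same terminals along these terminals;
\item[\textup{(iv)}] creating a single edge whose ends are terminals.
\end{itemize}
\end{lemma}
\begin{proof}
To \emph{drop} a terminal $x$ from a record means to remove its data, pass to the skeleton of the remaining terminals, and discard the numbers $s(y,e)$ for edges $e$ that disappear.

(i) Drop $x$ from each record and add $M(x)-\up(x)$ to $c$, keeping the result if $c\le k$. The same layout fits the new record. Conversely, if a light layout fits a new record, then its actual data at $x$ and on the discarded edges extend this to an old record that it fits and that yields the new one.

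(ii) Take all records with $\up(x)=0$ that give an old record when $x$ is dropped. A layout for the old record is extended by placing $x$, after subdividing $T$ or adding a leaf if necessary. Here, subdividing an edge of $T$ means also subdividing all edges above it. The two halves keep the index, and the new vertex gets this index as its weight. Such a vertex has cost $0$, and no other load changes. Conversely, delete $x$ from a light layout.

(iii) Combine every two records with the same $R$ and $M$ by adding their numbers $s(x,e)$ and $c$, and keep the result if it is a record. Given layouts for the two records, subdivide their trees until each edge of $R$ corresponds to paths of the same length in both. Identify these two subtrees, and keep the remainders of the trees disjoint. The result is a tree. The loads of a terminal towards edges of $R$ add up, and each of its other loads comes from only one of the two layouts. So we obtain a layout that fits the combined record. Conversely, a light layout of the glued graph restricts to light layouts of the two parts. We divide the numbers $s(x,e)$ and $c$ according to the actual loads and costs, giving any surplus to the first part.

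(iv) First list the records that are fitted by a layout in which the edge is not subdivided. In such a layout one end is mapped to the parent of the image of the other end, so this is immediate. Operations (i)--(iii) concatenate two edges and turn their common end into a non-terminal vertex. Close the list under this concatenation. Every record obtained is fitted by a layout of a subdivided edge. By induction on the number of subdivision vertices, every record fitted by a light layout is obtained.
\end{proof}

\section{Hardness of Stable Divisorial Gonality}\label{sec:sdgon}

\begin{theorem}\label{thm:hard}
For every fixed $k\ge52$, deciding whether $\sdgon(G)\le k$ is NP-complete.
\end{theorem}

The problem is in NP by \cite{BWZ}. Adding an isolated vertex increases $\sdgon$ by one, so we may take $k=52$. We reduce from the following problem.

\begin{quote}
\textsc{Spacing}. We are given triples $(a,z,c)$ of integers with $0\le a<z<c\le N$, each of type $\rho\in\{1,2\}$, such that every interval $(i,i+1)$ lies in at most six of the intervals $(a,c)$. Are there reals $\theta_0<\dots<\theta_N$ such that for every triple the numbers $x=\theta_z-\theta_a$ and $y=\theta_c-\theta_z$ satisfy
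\[x=y\ \text{ if }\rho=2,\qquad x\in\{2y,\,y/2\}\ \text{ if }\rho=1\,?\]
\end{quote}

\begin{lemma}
\textsc{Spacing} is NP-hard, with $N$ given in unary.
\end{lemma}
\begin{proof}
Take an instance of \textsc{Subset Sum} with positive integers $a_1,\dots,a_r$ and target $B$. Put $c_i=2^{r-i+1}a_i$ and $L=2^r(B+\sum_ia_i)$.

We first write down a sequence of conditions of types 1 and 2 on real variables. Two variables $P_0<P_1$ are normalized to be $0$ and $1$. Any integer $c\ge2$ can be built with $O(\log c)$ conditions and fresh variables, because $\lceil c/2\rceil$ is the midpoint of $c\bmod2$ and $c$. Build $L$, and let $P_0$ be the midpoint of a new variable $X_0$ and $L$. Then do the following for $i=1,\dots,r$: build $3c_i$; impose a condition of type 1 on $(P_0,Z_i,3c_i)$, so that $Z_i\in\{c_i,2c_i\}$; and let $X_i$ be the midpoint of $X_{i-1}$ and $Z_i$. Here $X_r$ is the variable $P_0$.

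Since $2^rX_r=-L+\sum_i2^{i-1}Z_i$, the system is solvable if and only if some subset of the $a_i$ has sum $B$. In a solution we have $X_0<\dots<X_r=P_0<P_1<Z_i<3c_i$.

The \emph{scope} of a condition consists of its three variables, $P_0$, $P_1$, and the most recently introduced $X_i$, if any. A scope has at most five variables, their order is known in advance, and the scopes that contain a given variable are consecutive.

Place copies of the scopes on a line from left to right, reversing the order in every second copy. Put a \emph{mirror} point between each two consecutive copies. Impose each condition on its own copy of the scope. For every variable shared by two consecutive scopes, require the mirror to be the midpoint of its two copies.

Both types of condition are invariant under reflection. So folding the line at the mirrors turns a solution of this instance into a solution of the system. Conversely, a solution of the system can be unfolded, with the mirrors far apart. Finally, consider a gap between consecutive points, lying between the mirrors around the $j$-th copy. It is covered by at most one mirror triple for each point of that copy, and possibly by the $j$-th condition. This makes at most six triples.
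\end{proof}

\subsection*{The Construction}

Take an instance of \textsc{Spacing}. Doubling all indices, we may assume that $z-a\ge2$ and $c-z\ge2$ for all triples. By greedy interval coloring, assign each triple to one of the \emph{rows} $1,\dots,6$, so that the open intervals $(a,c)$ in each row are disjoint. Row $0$ gets no triples. Put $w_0=4$ and $w_1=\dots=w_6=8$, so that $\sum_jw_j=52$.

A \emph{bundle} consists of $53$ parallel edges. To \emph{demand} $w$ chips at a vertex $u$ means to attach $53$ copies of $K_{w+1}$, each sharing only $u$ with the rest of the graph. We construct $G$ as follows.
\begin{itemize}
\item Row $j$ contains a path $(j,0),(j,1),\dots,(j,N)$, called its \emph{spine}. We demand $w_j$ chips at both ends of the spine.
\item For all $i$ and all $j\ge1$, we join $(0,i)$ to $(j,i)$ by a bundle.
\item For each triple $(a,z,c)$ of type $\rho$ in row $j$, we add two vertices $v,v'$ to this row, with a \emph{bypass} $(j,a),v,(j,c)$ of two edges and a \emph{rung} from $(j,z)$ to $v'$. We join $v$ to $v'$ by a bundle, and we demand $8-\rho$ chips at $v$ and $\rho$ chips at $v'$.
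\end{itemize}
Bundles and cliques are not considered part of the rows. Put $D_0=\sum_jw_j\,(j,0)$ and $D_N=\sum_jw_j\,(j,N)$.

\begin{lemma}\label{lem:demand}
Let $D\ge0$ have degree at most $52$ and reach every vertex of a refinement $G'$ of $G$. If $w$ chips are demanded at $u$, then $D-wu$ is winnable.
\end{lemma}
\begin{proof}
Replace $D$ by an equivalent effective divisor with $D(u)$ maximal. One of the refined cliques $K$ at $u$ has no chips outside $u$. For $y\in K$, take $f$ with $D-y+\Delta f\ge0$ and $f(u)=0$, and put $g=f\cdot1_K$. Then $\Delta g\ge0$ on $K-u$, so $\Delta g(u)\le0$ and $D+\Delta(f-g)\ge0$. By maximality, $\Delta(f-g)(u)\le0$. Hence $D(u)u-y+\Delta g\ge0$ on $K$. As $y$ was arbitrary, $D(u)\ge\dgon(K)\ge\tw(K)\ge w$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\sdgon(G)\le52$, then the instance of \textsc{Spacing} has a solution.
\end{lemma}
\begin{proof}
Let $D$ and $G'$ be as in Lemma \ref{lem:demand}. By (F2), every $52$-bounded script has equal values at the two ends of a bundle. By (F1), demands at vertices that are connected by bundles can therefore be met simultaneously: normalize the scripts to agree there, and take their maximum. Hence $D\sim D_0\sim D_N$, and $D_0-(8-\rho)v-\rho v'$ is winnable for every triple.

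In each of these statements we may take the script to be constant on every component of $G'$ minus the subdivided rows. Indeed, such a component has no chips of $D_0$, and its outside neighbors have a common value. By (F3) the script is at most this value on the component, and we can raise it to this value. Then no chips move between rows.

Choose $\theta$ with $D_0-\Delta\theta=D_N$, and put $\theta_i=\theta(0,i)$. Measure slopes per edge of $G'$, from left to right. On row $0$ the slope of $\theta$ is $4$, so $\theta_0<\dots<\theta_N$. Fix a triple $(a,z,c)$ in row $j$. The rung ends at $v'$, so $\theta$ is constant on it, and $\theta(v)=\theta(v')=\theta_z$. Thus $\theta$ has a constant slope $q$ on the spine between $(j,a)$ and $(j,c)$, and slope $8-q$ on the bypass, where $1\le q\le7$. The two parts of this spine have lengths $x/q$ and $y/q$. The two parts of the bypass have lengths $x/(8-q)$ and $y/(8-q)$.

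Now take $f$ with $D_0+\Delta f\ge(8-\rho)v+\rho v'$. Row $j$ has only $8$ chips, so equality holds on this row. Let $-q_1$ and $-q_2$ be the slopes of $f$ on the two parts of the spine. Counting chips shows that $f$ has slope $-\rho$ on the rung towards $v'$, that $q_1-q_2=\rho$, and that $f$ has slopes $-(8-q_1)$ and $q_2$ on the two parts of the bypass. The changes of $f$ along the spine and along the bypass must agree:
\[-\frac{q_1x}{q}-\frac{q_2y}{q}=-\frac{(8-q_1)x}{8-q}+\frac{q_2y}{8-q}.\]
This simplifies to
\begin{equation}\label{eq:ratio}
(q-q_1)\,x=q_2\,y.
\end{equation}
Since $f(v)=f(v')$, we also have
\begin{equation}\label{eq:rung}
\rho\cdot(\text{length of the rung})=f(j,z)-f(v)=\frac{8(q-q_1)x}{q(8-q)}.
\end{equation}
It follows that $q>q_1>q_2>0$.

On row $0$ the script $f$ is convex, and it agrees with its values on row $j$ in the columns $a<a+1<z$. These three values depend affinely on $\theta$, with slope $-q_1/q$. So $f$ is affine on row $0$ between the columns $a$ and $z$, and its slope $-4q_1/q$ is an integer. In the same way $4q_2/q$ is an integer. Thus $q_1/q$ and $q_2/q$ are distinct elements of $\{\frac14,\frac12,\frac34\}$. As $q\le7$, this forces $q=4$.

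If $\rho=2$, then $(q_1,q_2)=(3,1)$, and \eqref{eq:ratio} gives $x=y$. If $\rho=1$, then $(q_1,q_2)$ is $(3,2)$ or $(2,1)$, and \eqref{eq:ratio} gives $x=2y$ or $x=y/2$.
\end{proof}

\begin{lemma}\label{lem:complete}
If the instance of \textsc{Spacing} has a solution, then $\sdgon(G)\le52$.
\end{lemma}
\begin{proof}
Once the ratios for the triples of type 1 are fixed, the conditions are homogeneous and linear with rational coefficients. So there is a solution in which all $\theta_i$ are multiples of $8$. For each triple put $q=4$, choose $(q_1,q_2)$ from the last paragraph of the previous proof so that \eqref{eq:ratio} holds, and put $\theta(v)=\theta(v')=\theta_z$.

Subdivide the spines and bypasses so that $\theta$ extends linearly, with slope $4$ on row $0$, on the bypasses, and on the parts of spines that are parallel to a bypass, and with slope $8$ elsewhere. Give each rung the length prescribed by \eqref{eq:rung}, which is a positive integer. Do not subdivide bundles or cliques, and let $\theta$ be constant on rungs and cliques. Then $D_0-\Delta\theta=D_N$, and all values of $\theta$ are multiples of $4$.

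We show that $D_0$ reaches every vertex. Let $g$ be a convex function with slopes in $[-1,0]$ such that $g\circ\theta$ is integral. Then $D_0+\Delta(g\circ\theta)\ge0$: this follows from convexity where $\Delta\theta=0$, and from the bounds on the slopes at the ends of the spines. The functions $g(\xi)=\max(-\xi,-\tau)$ show that $D_0$ reaches all vertices of spines and bypasses.

For a triple $(a,z,c)$, let $g$ have slopes $-1,-q_1/4,-q_2/4,0$, with breakpoints $\theta_a,\theta_z,\theta_c$ and $g(\theta_c)=0$. Put $f=g\circ\theta$, except on the bypass and the rung of this triple. There we use the slopes from the previous proof, and we keep $f$ constant on the cliques at $v$ and $v'$. By \eqref{eq:ratio} this is consistent, and by \eqref{eq:rung} we have $f(v)=f(v')$. Then $D_0+\Delta f\ge(8-\rho)v+\rho v'$. For an interior vertex $u$ of the rung, the script $\max(f,f(u))$ brings a chip to $u$.

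So every demand can be met. If $w$ chips are on a vertex where $w$ chips are demanded, then firing everything except the other $w$ vertices of one of its cliques reaches those vertices.
\end{proof}

The graph $G$ has polynomial size, so Lemmas \ref{lem:sound} and \ref{lem:complete} prove Theorem \ref{thm:hard}.\qed

\section{Algorithms}

\begin{theorem}[=Theorem \ref{A}]\label{thm:alg}
One can decide whether $\dgon(G)\le k$ in time $C(k)(n+m)$ for a computable function $C$, and whether $\sgon(G)\le k$ in time $2^{O(k^2)}(n+m)$.
\end{theorem}

For divisorial gonality we use Presburger arithmetic, the first-order theory of $(\Z,+,<)$. It has effective quantifier elimination once congruences are added to the language, and its definable subsets of $\mathbb N^d$ are effectively semilinear \cite{GS}. In particular, the graph of a definable function is a finite union of linear sets, and on each of these the function is affine. So we can compute a program that evaluates the function with a bounded number of additions, comparisons, and multiplications and divisions by constants.

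\begin{lemma}\label{lem:pres}
For a given shape of a model of $H\oplus O$, the set of length vectors for which there is a solution is definable in Presburger arithmetic, by a formula that can be computed from the shape and $k$.
\end{lemma}
\begin{proof}
We have to express that there is an effective $D$ of degree at most $k$ and, for each of the finitely many targets $v$, an effective $D'\sim D$ with $D'(v)\ge1$. Distinguish cases according to the node or link that contains each chip of $D$ and $D'$, and according to which chips coincide. The positions of the chips on their links are integer variables.

Put $B=D'-D$. Then $B=\Delta f$ for some script $f$ if and only if there are values $f(x)$ on the nodes, equal on tied nodes, and a slope $\lambda\in[-k,k]$ for the first step of each link, with the following properties. On a link from $x$ to $x'$ of length $\ell$ and multiplicity $\mu$, the coefficient $B(p)$ at each interior position $p$ is divisible by $\mu$, and
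\[f(x')-f(x)=\lambda\ell+\sum_p\frac{B(p)}{\mu}(\ell-p).\]
The slope of the last step is then $\lambda+\sum_pB(p)/\mu$. At each node $x$, the outgoing slopes, weighted by their multiplicities, sum to $B(x)$. After a further case distinction on the slopes $\lambda$, all coefficients in these equations are constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}] We proceed in steps.

\medskip\noindent\textsc{Step 1.} In time $2^{O(k)}n+O(m)$, Korhonen's algorithm \cite{Kor} either finds that $\tw(G)>k$, in which case we reject, or returns a tree decomposition of width at most $2k+1$. The usual conversion to a nice tree decomposition expresses $G$ by $k^{O(1)}(n+m)$ of the operations (i)--(iv) of Lemma \ref{lem:table}, starting from empty graphs and single edges. All intermediate graphs have at most $t=2k+2$ terminals, and the final one has none.

\medskip\noindent\textsc{Step 2: stable gonality.} If $G$ is connected and has an edge, compute tables along this expression by Lemma \ref{lem:table}. By Lemma \ref{lem:layout}, $\sgon(G)\le k$ if and only if the final table is non-empty. For a disconnected graph, do this for every component and every bound up to $k$, and add the results. An isolated vertex contributes $1$.

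\medskip\noindent\textsc{Step 3: precomputation for divisorial gonality.} Let $h$ be the maximum of $h(k,t')$ over $t'\le t$. Theorem \ref{thm:compress} also applies to the outside piece $O$. So two pieces with at most $t$ terminals are equivalent as soon as they give the same answer for all $O$ that have a model of size at most $h$.

By Lemma \ref{lem:pres}, equivalence of two models of given shapes is therefore a Presburger condition on their lengths: take the conjunction over the finitely many shapes of $O$, and quantify universally over the lengths of $O$. Consider the function that sends a model of a given shape to the equivalent model of size at most $h$ with the least total length, breaking ties lexicographically. It is defined everywhere by Theorem \ref{thm:compress}, and it is definable. Compute a program for it, for every shape of size at most $2h+3$. The time this takes depends only on $k$.

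\medskip\noindent\textsc{Step 4: divisorial gonality.} Regard the intermediate graphs of Step 1 as pieces whose targets are the non-terminal vertices. The operations respect equivalence, because the effect of each of them can be moved into $O$. For each intermediate graph we store an equivalent model of size at most $h$. To process an operation, apply it to the stored models and run the program of Step 3 on the result.

The model obtained is equivalent to the intermediate graph itself, and it has the least total length among such models of size at most $h$. By Theorem \ref{thm:compress}, its lengths are at most $k(6k+1)m$. So each operation takes time bounded in terms of $k$. At the end there are no terminals, and Lemma \ref{lem:pres} decides whether the stored model has a solution. This is the case exactly when $\dgon(G)\le k$.
\end{proof}

\begin{theorem}\label{thm:two}
For $k\le2$, one can decide whether $\sdgon(G)\le k$ in time $O(n+m)$.
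\end{theorem}
\begin{proof}
Deleting loops does not change $\sdgon$, so we may assume that $G$ is loopless. A connected loopless graph has $\sdgon(G)=1$ exactly when it is a tree. This settles $k=1$ and the disconnected case.

For connected graphs, \cite[Sections 4 and 5]{BBCW} gives two safe and complete sets of reduction rules, $\mathcal R^s$ and $\mathcal R^{sd}$. Applying them in any order leads to the empty graph exactly when $\sgon(G)\le2$ and $\sdgon(G)\le2$, respectively. The two sets differ only in their treatment of loops and of a vertex of degree two with a single neighbor. For such a vertex, the rule $\bm{S^{sd}_{1a}}$ has the same effect as $\bm{S^s_1}$ followed by $\bm{L^s}$, and this is the only way in which a loop can arise. So for loopless $G$ the two reductions can be carried out in parallel, and $\sdgon(G)\le2$ if and only if $\sgon(G)\le2$. Now apply Theorem \ref{thm:alg}.
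\end{proof}

\begin{corollary}\label{cor:inv}
One can decide in time $O(n+m)$ whether a loopless two-edge-connected graph has an involution whose quotient is a tree.
\end{corollary}
\begin{proof}
We argue as in \cite{BBCW}. A cycle has such an involution. If the first Betti number is at least $2$, then such an involution exists if and only if $\dgon(G)=2$, by \cite[Theorem 5.12]{BN}. This can be tested by Theorem \ref{thm:alg}.
\end{proof}

\section{Conclusion}

Hyperelliptic graphs can be recognized in linear time for all three notions of gonality. Divisorial gonality and stable gonality are fixed parameter tractable, with linear dependence on the size of the graph. Stable divisorial gonality is not even in XP, unless $\mathrm P=\mathrm{NP}$.

Some questions remain. (a) What is the least $k$ for which $\sdgon(G)\le k$ is NP-hard? In particular, is the case $k=3$ polynomial? (b) Can $\dgon(G)\le k$ be decided in time $2^{\mathrm{poly}(k)}(n+m)$? (c) Can the factor $2^{O(k^2)}$ for stable gonality be improved?

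\end{document}
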